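# Clusters of extreme cells in Poisson–Voronoi and Poisson–Delaunay tessellations: an unconditional limit theorem and a dimension dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chenavier and Robert characterized compound Poisson convergence of extreme Poisson–Voronoi cells under several hypotheses on the geometric characteristic. We remove these hypotheses, extend the theorem to Delaunay cells, and obtain the optimal rate in total variation. We then show that for planar Voronoi cells, and for Delaunay cells in any dimension, the extremal index is bounded below by a positive constant that does not depend on the characteristic. For Voronoi cells in dimension at least three, every Palm cluster law occurs, and the extremal index can vanish. Finally, we identify the cluster size distribution of large Voronoi circumradii in every dimension.

## 1. Introduction

### Setting

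Let η be a unit-intensity Poisson process in ℝᵈ, d ≥ 2, and consider its Voronoi or Delaunay tessellation. The *centre* of a cell is its nucleus (Voronoi) or its circumcentre (Delaunay). Let Z be the set of centres. For x ∈ Z, let σₓ be the cell of x translated by −x, and let Rₓ = max{|y| : y ∈ σₓ}.

For a measurable set A of polytopes, the *exceedances* are
$$\Xi=\{x\in Z:\sigma_x\in A\}.$$
The usual case is A = {g > v}, for a characteristic g and a threshold v. Let λ > 0 be the intensity of Ξ. Write P⁰ and E⁰ for the Palm probability and expectation with respect to Ξ, so that 0 is a typical exceedance.

We write Ξ(Q) = #(Ξ∩Q), |Q| for volume, B(x,r) for an open ball, and $\kappa_d=|B(0,1)|$. Put $W_\rho=\rho^{1/d}[-\frac12,\frac12]^d$. Constants c, C > 0 depend only on d and may change from line to line.

### Previous results

Chenavier and Robert [7, Theorem 4 of the arXiv version] treat Voronoi cells with ρλ → τ. They assume:

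* their Condition (C): the exceedance probability stays O(1/ρ), uniformly, when deterministic points are inserted;
* a summable bound on the cluster size probabilities in blocks.

They prove that compound Poisson convergence holds if and only if a positive extremal index θ exists and the Palm probabilities $P^0(\Xi(Q_\rho)=k)$ converge to limits pₖ. In that case θ = ∑pₖ/k. Their cubes $Q_\rho$ have volume larger than every power of log ρ. They conjecture that smaller cubes suffice and that the theorem extends to Delaunay cells. Condition (C) is restrictive: it fails for small inradii, since inserting a point near the nucleus forces an exceedance.

The closest later results are these.

* Bobrowski, Schulte and Yogeshwaran [4] and Otto [11] give Poisson process approximations, which apply when exceedances do not cluster.
* Basrak, Molchanov and Planinić [3] prove Poisson cluster limits for regularly varying scores. They assume the existence of a tail configuration and conditions on dependence.
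* Chenavier and Otto [6] give compound Poisson bounds in the Wasserstein distance d₂, for more general β-mixing input. Their error terms must be estimated for each characteristic. They do so for small Delaunay angles.
* Calka, D'Errico and Enriquez [5] find the tail of the Voronoi circumradius and deduce that its extremal index is 1/(2d).

### New results

For λ ≤ 1/2, put
$$\ell=K(\log(1/\lambda))^{1/d},\qquad S=\Xi\cap\bar B(0,\ell),\qquad N=\#S,$$
where K = K(d) is fixed in Section 2. Take a Poisson process of pairs (x,S) with intensity $\lambda\,dx\otimes E^0[N^{-1};S\in\cdot\,]$. Let Π be the superposition of the sets x+S.

**Theorem 1 (optimal approximation).** For either tessellation, every A with λ ≤ 1/2, and every bounded Borel set W,
$$d_{TV}(\Xi\cap W,\Pi\cap W)\le C|W|\lambda^2\log(1/\lambda).$$
The rate is optimal. For either tessellation there are sets A with λ → 0 such that, in a cube of volume 1/λ, the distance from Ξ to every Poisson cluster process is at least cλ log(1/λ).

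**Theorem 2 (unconditional criterion).** For either tessellation, let $A=A_\rho$ satisfy ρλ → τ ∈ (0,∞). Let $Q_\rho$ be Borel sets with
$$\bar B(0,\ell)\subset Q_\rho\subset B(0,o(\rho^{1/d})).$$
The following are equivalent, as ρ → ∞ or along any given sequence.

* (a) $p_k=\lim P^0(\Xi(Q_\rho)=k)$ exists for every k ≥ 1.
* (b) $\rho^{-1/d}(\Xi\cap W_\rho)$ converges in distribution on W₁.
* (c) $\Xi(W_\rho)$ converges in distribution.

The limit in (b) is then compound Poisson, and its atoms of mass k have intensity τpₖ/k. The extremal index exists:
$$P(\Xi(W_\rho)=0)\to e^{-\theta\tau},\qquad \theta=\sum_k p_k/k.$$
If θ > 0, the cluster size law is πₖ = pₖ/(kθ). Moreover P(Ξ(W′)=k | Ξ(W′)>0) → πₖ for all cubes W′ with log ρ ≪ |W′| ≪ ρ.

For threshold sets $A_\rho=\{g>v_\rho(\tau)\}$, if (a) holds as ρ → ∞ for one τ, then it holds for every τ, with the same p.

Theorem 2 contains the theorem of [7] and settles both conjectures above. It leaves open whether θ can vanish and whether mass can escape from p. The next two theorems answer this and are our main contribution.

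**Theorem 3 (universal bound).** For the Delaunay tessellation in any dimension, and for the Voronoi tessellation in the plane, there is M = M(d) < ∞ such that, for **every** A and every bounded Borel set Q,
$$E^0\,\Xi(Q)\le M+\lambda|Q|,\qquad \operatorname{Var}\Xi(Q)\le M\,E\,\Xi(Q).\tag{1}$$
In the setting of Theorem 2, it follows that $\limsup P(\Xi(W_\rho)=0)\le e^{-\tau/M}$. If (a) holds, then
$$\sum_kp_k=1,\qquad \theta=\Big(\sum_k k\pi_k\Big)^{-1}\ge\frac1M,\qquad \sum_kk^2\pi_k\le M^2 .$$
For Delaunay cells, ℓ in Theorem 2 may be replaced by any radius tending to infinity, however slowly.

**Theorem 4 (no bound in higher dimensions).** Consider the Voronoi tessellation with d ≥ 3. Let pₖ ≥ 0 satisfy ∑pₖ ≤ 1. There is a measurable characteristic g of centred cells such that $A_\rho=\{g>\rho/\tau\}$ satisfies ρλ → τ and (a) holds with limits pₖ.

In particular θ can be any number in [0,1], π can be any law with finite mean, and θ can differ from the reciprocal of that mean. The characteristic g uses the position of the nucleus, as do the Voronoi examples in [7].

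**Theorem 5 (large circumradii).** For Voronoi cells with Rₓ > v, as v → ∞, condition (a) holds. The law π is that of the number of facets of the typical cell of a stationary isotropic Poisson hyperplane tessellation of ℝᵈ.

In the plane this law was only simulated in [7]. For example, Miles's formula [10] now gives π₃ = 2 − π²/6.

The upper bound in Theorem 1 uses the classical Chen–Stein method. Theorem 3 rests on a different idea. We count each pair of exceedances from the cell of smaller radius, and forget that the other cell is an exceedance. What remains is a geometric estimate that does not involve A.

## 2. Preliminaries

We use the following standard facts; see [12] for background.

**(F1) Locality.** Whether x is a centre with Rₓ ≤ r, and if so the cell σₓ, is determined by $\eta\cap\bar B(x,2r)$.

**(F2) Conditioning.** The *flower* F of a Voronoi cell σ₀ is the union of the balls $\bar B(v,|v|)$ over its vertices v. For a Delaunay cell, F is the closed circumball. In both cases $F\subset\bar B(0,2R_0)$.

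Under P⁰, given σ₀, the set η∩F consists of the points defining the cell: the nucleus and its neighbours, or the d+1 vertices. By the Mecke formula, η∖F is a unit-intensity Poisson process on the complement of F.

**(F3) Tails.** The centres with Rₓ > r have intensity at most $Ce^{-cr^d}$. Also Z([0,1]ᵈ) has a finite second moment. For Delaunay cells, this count is bounded by $\eta(\bar B(0,\operatorname{dist}(0,\eta)+2\sqrt d))^{d+1}$, which has all moments.

**(F4) Mass transport.** For translation-invariant h ≥ 0,
$$E^0\sum_{y\in\Xi}h(0,y,\eta)=E^0\sum_{y\in\Xi}h(y,0,\eta).$$

Say that centres x and y *interact* if $|x-y|\le2R_x+2R_y$.

**Lemma 6.** For every Borel set Q,
$$E^0\#\{y\in\Xi\cap Q: y\text{ does not interact with }0\}\le\lambda|Q|.$$

*Proof.* Condition on σ₀ and replace η inside $\bar B(0,2R_0)$ by an independent Poisson process. By (F2), the result is a stationary Poisson process. By (F1), every point counted is still an exceedance. ∎

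Put L = ℓ/8. Using (F3), fix K so large that, for all λ ≤ 1/2, we have L ≥ 1 and the centres with radius greater than L have intensity at most λ⁴. Let Ξ′ = {x ∈ Ξ : Rₓ ≤ L}. Points of Ξ′ more than ℓ/2 apart do not interact.

For r ≥ ℓ, call x ∈ Ξ *r-good* if both conditions hold:

* all centres in $\bar B(x,r)$ have radius at most L;
* no y ∈ Ξ satisfies ℓ/2 < |x−y| ≤ r.

**Lemma 7.** P⁰(0 is not r-good) ≤ Cλrᵈ.

*Proof.* A centre of radius greater than L lies in $\bar B(0,r+\sqrt d)$ with probability at most Crᵈλ⁴. By Cauchy–Schwarz and (F3), the centres violating the first condition have intensity at most $C(r^d\lambda^4)^{1/2}\le Cr^d\lambda^2$. Divide by λ to get the Palm probability.

If the first condition holds at 0 and the second fails, then $\bar B(0,r)$ contains an exceedance not interacting with 0. Apply Lemma 6. ∎

## 3. Proof of Theorem 1

### The upper bound

A *cluster* is a nonempty set T ⊂ Ξ′ with diam T ≤ ℓ and dist(T, Ξ′∖T) > ℓ. If x belongs to a cluster T, then $T=\Xi'\cap\bar B(x,\ell)$. Distinct clusters are therefore disjoint and more than ℓ apart.

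If x is 2ℓ-good, then $\Xi\cap\bar B(x,\ell)$ is a cluster. By Lemma 7, Ξ agrees on W with the union of the clusters, except with probability at most C|W|λ²ℓᵈ.

**Poisson approximation of the clusters.** We use [2, Theorem 2] in the following form. Let $(X_\alpha)$ be finitely many indicators. Suppose each α has a neighbourhood $\mathcal N_\alpha\ni\alpha$ such that $X_\alpha$ is independent of $(X_\beta)_{\beta\notin\mathcal N_\alpha}$. Then the total variation distance from $(X_\alpha)$ to independent Poisson variables with the same means is at most 4(b₁+b₂), where
$$b_1=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha}EX_\alpha\,EX_\beta,\qquad b_2=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha\setminus\{\alpha\}}EX_\alpha X_\beta .$$

Let 𝓔 be the space of finite sets of diameter at most ℓ that meet W. Partition it into finitely many Borel classes such that, within each class, the lexicographic minima are at most ℓ apart. Let $a_\alpha$ be one of the minima in class α, and let $X_\alpha$ count the clusters in that class.

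Then $X_\alpha\in\{0,1\}$, and by (F1) it depends only on $\eta\cap\bar B(a_\alpha,4\ell)$. Take $\mathcal N_\alpha=\{\beta:|a_\alpha-a_\beta|\le8\ell\}$. Since each cluster meeting W contains a point of Ξ∩W,
$$b_1\le\lambda|W|\cdot\lambda\kappa_d(9\ell)^d .$$
By Lemma 6,
$$b_2\le E\#\{(x,y)\in\Xi'\times\Xi':x\in W,\ \ell<|x-y|\le12\ell\}\le\lambda^2|W|\kappa_d(12\ell)^d .$$

Now refine the partitions so that they generate the Borel σ-field of 𝓔. It follows that the process of clusters in 𝓔 is within C|W|λ²ℓᵈ of a Poisson process with the same intensity measure μ′.

**Comparison of intensities.** Write $S_x=\Xi\cap\bar B(x,\ell)$ and $S'_x=\Xi'\cap\bar B(x,\ell)$. The intensity μ of the sets forming Π, and the intensity μ′, are
$$\mu=E\sum_{x\in\Xi}\frac{\delta_{S_x}}{\#S_x},\qquad \mu'=E\sum_{x\text{ in a cluster}}\frac{\delta_{S'_x}}{\#S'_x}.$$
The terms with x 2ℓ-good coincide. For any finite set T,
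$$|\{x:(x+T)\cap W\ne\emptyset\}|\le\#T\cdot|W|.$$
By Campbell's formula, the remaining terms of either sum give 𝓔 mass at most λ|W| P⁰(0 is not 2ℓ-good). This is at most C|W|λ²ℓᵈ.

The distance between two Poisson processes is at most the total variation norm of the difference of their intensities. The upper bound follows.

### Optimality

Take A = {σ : σ ⊃ B(0,s)} with s → ∞. Points of Ξ are then at least 2s apart. Moreover log(1/λ) is of order sᵈ:

* For Voronoi cells, $\lambda=e^{-\kappa_d(2s)^d}$.
* For the typical Delaunay cell, $\kappa_dR^d$ is Gamma distributed and independent of the shape [12, Theorem 10.4.4]. The cell contains B(0,R/(2d)) with positive probability.

Thus ℓ is of order s, and a packing argument gives N ≤ C. Let W be a cube of volume 1/λ. Then
$$P(\Pi(W)=0)\le\exp(-E^0N^{-1})\le1-c.$$
By the upper bound, P(Ξ(W)=0) ≤ 1−c₁ for large s, with c₁ > 0.

Let Π′ be any Poisson cluster process, that is, the superposition of a Poisson process of point configurations. We may assume that its distance to Ξ on W is less than c₁/2. The mean number of its clusters meeting W is then finite and at least some c₂ > 0.

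Split W into m ≤ C/(λsᵈ) cubes of diameter less than 2s. Assign each cluster to the first cube it meets. The resulting counts are independent Poisson variables, with means βᵢ satisfying ∑βᵢ ≥ c₂. The function φ(t) = t − log(1+t) is convex and increasing on [0,∞). Hence the probability that Π′ has at most one point in each cube is at most
$$\prod_i(1+\beta_i)e^{-\beta_i}\le e^{-m\varphi(c_2/m)}\le1-c/m .$$
For Ξ this probability is 1. The distance is therefore at least c/m ≥ cλ log(1/λ). ∎

## 4. Proof of Theorem 2

By Lemma 7, $P^0(\Xi(Q_\rho)\neq N)\to0$. By Theorem 1, we may replace Ξ by Π on $W_\rho$.

Let f ≥ 0 be continuous on W₁ and zero elsewhere. Minus the logarithm of the Laplace functional of $\rho^{-1/d}\Pi$ at f is
$$\rho\lambda\int E^0\Big[\frac1N\Big(1-\exp\Big(-\sum_{y\in S}f(u+\rho^{-1/d}y)\Big)\Big)\Big]du .$$
The points u within $\rho^{-1/d}\ell$ of ∂W₁ contribute o(1). For the other u ∈ W₁, replacing the inner sum by Nf(u) changes the integrand by at most the modulus of continuity of f at $\rho^{-1/d}\ell$. The expression therefore equals
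$$\tau\sum_{k\ge1}\frac{P^0(N=k)}k\int_{W_1}(1-e^{-kf(u)})\,du+o(1).$$
The terms with k > n sum to at most τ/n. Thus (a) implies (b), with the stated limit. Clearly (b) implies (c), and the formula for θ follows.

Assume (c). Every sequence has a subsequence along which (a) holds, with some limit p. Along it, the limit in (c) has generating function $\exp(-\tau\sum_k p_k(1-z^k)/k)$. This determines p, so all subsequential limits agree and (a) holds.

Now let log ρ ≪ |W′| ≪ ρ. The number of pairs (x,S) with x+S meeting W′ is Poisson, with mean at most λ|W′| → 0. Those with x within ℓ of ∂W′ have mean o(λ|W′|). Hence
$$P(\Pi(W')=k)=\lambda|W'|\big(p_k/k+o(1)\big),\qquad P(\Pi(W')>0)=\lambda|W'|\big(\theta+o(1)\big).$$
The error in Theorem 1 is o(λ|W′|), so the same holds for Ξ.

Finally, suppose (a) holds for τ₀, and put ρ′ = ρτ₀/τ. The sets $\{g>v_\rho(\tau)\}$ and $\{g>v_{\rho'}(\tau_0)\}$ are nested, and their intensities differ by o(1/ρ). Their exceedances agree on $W_\rho$ with probability tending to one. The second family satisfies (a) with limit p. By the equivalence with (c), so does the first. ∎

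## 5. Proof of Theorem 3

### 5.1 Reduction to a geometric estimate

For t ≥ 0, let Xₜ count the centres y ≠ 0 with
$$R_y\ge R_0,\qquad t\le|y|\le4R_y .$$
In the Voronoi case, we do not count the neighbours of 0. This definition does not involve A.

**Proposition 8.** Almost surely:

1. for Delaunay cells, $E^0[X_t\mid\sigma_0]\le Ce^{-ct^d}$;
2. for planar Voronoi cells, $E^0[X_0\mid\sigma_0]\le C$.

We first deduce the theorem. If y interacts with 0 and $R_y\ge R_0$, then $|y|\le4R_y$. By (F4), interacting exceedances with $R_y\le R_0$ have the same mean number as those with $R_y\ge R_0$. This remains true after any symmetric restriction on the pair. Thus, with neighbours excluded in the Voronoi case,
$$E^0\#\{y\in\Xi\setminus\{0\}:y\text{ interacts with }0,\ |y|\ge t\}\le2E^0X_t .\tag{2}$$

In the plane the neighbour graph is planar, so the exceedances in a square W span at most 3Ξ(W) edges. Take expectations, divide by λ|W| and let W increase to ℝ². This shows that under P⁰ the mean number of neighbours of 0 in Ξ is at most 6.

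Together with (2), Proposition 8 and Lemma 6, this proves the first inequality in (1). The second follows from
$$E\,\Xi(Q)^2=\lambda\int_QE^0\,\Xi(Q-x)\,dx\le\lambda|Q|\,(M+\lambda|Q|).$$

In Theorem 2 we now have $E^0\Xi(Q_\rho)\le M+o(1)$. Any subsequential limit p therefore satisfies ∑pₖ = 1 and ∑kpₖ ≤ M. Jensen's inequality gives θ ≥ 1/M. Also ∑kπₖ = 1/θ and ∑k²πₖ ≤ M/θ ≤ M². The bound on the upper limit follows by passing to subsequences.

For Delaunay cells, (2) and Lemma 6 give
$$E^0\,\Xi(Q\setminus B(0,t))\le Ce^{-ct^d}+\lambda|Q|.$$
Taking $Q=Q_\rho\cup\bar B(0,\ell)$ and t → ∞ proves the last assertion of the theorem.

### 5.2 Delaunay cells

Condition on σ₀ and write R = R₀, so that $F=\bar B(0,R)$. Call (y,r) *admissible* if r ≥ R and t ≤ |y| ≤ 4r.

For such a pair, |B(y,r)∖F| is at least $\kappa_d(r^d-R^d)$. It is also at least
$$|B(y,r)\setminus B(0,r)|\ge cr^{d-1}|y|\ge c't^d.$$
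Consequently
$$|B(y,r)\setminus F|\ge c\,(r^d-R^d+r^{d-1}|y|+t^d).\tag{3}$$

For integers n ≥ 0 and j ∈ ℤᵈ, put $\delta_n=(n+1)^{1/d-1}$ and consider the box
$$\{(y,r):n\le r^d<n+1,\ y\in\delta_n(j+[0,1)^d)\}.$$
Let H⁻ and H⁺ be the open balls about δₙj with radii $(n^{1/d}-\sqrt d\,\delta_n)_+$ and $(n+1)^{1/d}+\sqrt d\,\delta_n$. Then |H⁺∖H⁻| ≤ C.

If a Delaunay cell has $(y,R_y)$ in this box, then H⁻ contains no point of η and the cell's vertices lie in H⁺∖H⁻. The number of such cells is at most
$$\mathbf 1\{\eta(H^-)=0\}\;\eta(H^+\setminus H^-)^{d+1}.$$
By (F2), the two factors are conditionally independent, and η(H⁺∖H⁻) is at most d+1 plus a Poisson variable of bounded mean. For any (y,r) in the box, the conditional expectation is therefore at most
$$Ce^{-|H^-\setminus F|}\le C'e^{-|B(y,r)\setminus F|}.$$

Suppose the box contains an admissible pair (y,r). Then n > Rᵈ−1 and $r^{d-1}|y|\ge c|j|-C$. For n ≥ 1 the latter follows from $r^{d-1}\delta_n\ge1/2$, and for n = 0 it follows from |y| ≤ 4. By (3),
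$$E^0[X_t\mid\sigma_0]\le Ce^{-ct^d}\sum_{n>R^d-1}e^{-c(n-R^d)}\sum_{j\in\mathbb Z^d}e^{-c|j|}\le C'e^{-ct^d}.\qquad∎$$

### 5.3 A lemma on planar flowers

A Voronoi flower can consist of arbitrarily many discs. The next lemma shows that at most six of them matter.

**Lemma 9.** Let σ be a convex polygon with 0 in its interior and with vertices v₁,…,vₘ. Put
$$R=\max_i|v_i|,\qquad D_i=\bar B(v_i,|v_i|),\qquad F=\bigcup_iD_i.$$
Let P consist of 0 and its reflections in the side lines of σ. There is a set J of at most six points such that every open disc B = B(z,R) with B∩P = ∅ and B ⊄ F satisfies
$$|B\setminus F|\ge\frac{R}{64\pi}\min\{R,\operatorname{dist}(z,J)\}.$$
Here dist(z,∅) = ∞.

*Proof.* Scale so that R = 1, and let ι(p) = p/|p|² be inversion. For p ≠ 0, we have p ∈ Dᵢ if and only if ⟨ιp,vᵢ⟩ ≥ 1/2. Hence p ∉ F if and only if ιp is interior to the polygon
$$G=\{w:\langle w,v_i\rangle\le1/2\text{ for all }i\}.$$
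This is the polar of 2σ. Its vertices are the images of P∖{0}, and it has one edge eᵢ on each line ⟨w,vᵢ⟩ = 1/2.

The arcs Γᵢ = ι(eᵢ) ⊂ ∂Dᵢ form the boundary of F. A ray from 0 lies outside F beyond the point where it meets these arcs. The angles that the arcs subtend at 0 sum to 2π. Let J consist of those vᵢ for which this angle is at least π/3. Then #J ≤ 6.

Let $B'=\bar B(z,1/2)$. If B′∩F = ∅, the bound is immediate. Otherwise choose p ∈ B′∩F and q ∈ B∖F.

Since 0 ∉ B, the set ι(B) is an open disc or half-plane, so it contains the segment from ιq to ιp. This segment meets some edge eᵢ. Then ⟨ιp,vᵢ⟩ ≥ 1/2, so p ∈ Dᵢ.

The line through eᵢ meets ι(B) in an interval. This interval meets eᵢ and contains neither endpoint of eᵢ, because B∩P = ∅. It is therefore contained in eᵢ. Writing D = Dᵢ, v = vᵢ and r = |v| ≤ 1, we have shown
$$D\cap B'\ne\emptyset,\qquad \partial D\cap B\subset\Gamma_i.\tag{4}$$

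**Claim.** If an arc Γ ⊂ ∂D of length at least 1/2 lies in $\bar B(z,1-h)$, with h > 0, then |B∖F| ≥ h/(16π).

By (4), the points w + uw/|w|, with w ∈ Γ and 0 < u < h, belong to B∖F. The circle ∂D passes through 0, so arc length s and polar angle α satisfy ds = 2r dα. Therefore
$$|B\setminus F|\ge h\int_\Gamma|w|\,d\alpha\ge\frac h2\int_\Gamma|w|\,ds .$$
Now |w| is at least 2/π times the distance from 0 to w along ∂D. The integral of that distance over an arc of length at least 1/2 is at least 1/16. This proves the claim.

By (4), one of two cases occurs.

*Case 1: ∂D meets B′.* The circle also passes through 0 ∉ B, so its diameter is at least 1/2. An arc of length 1/2 centred at a point of ∂D∩B′ lies in $\bar B(z,3/4)$. The claim gives |B∖F| ≥ 1/(64π).

*Case 2: B′ ⊂ D.* Then a = |z−v| satisfies a ≤ r − 1/2. Also a > 0, since otherwise r = |z| ≥ 1 and B ⊂ D ⊂ F.

Let Γ consist of the points w ∈ ∂D for which the angle between w−v and z−v is at most π/3. For these points,
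$$|w-z|^2\le r^2+a^2-ra\le1-a/2\le(1-a/4)^2 .$$
So Γ ⊂ Γᵢ by (4). Its central angle is 2π/3, so it subtends π/3 at 0, and hence v ∈ J. Its length is 2πr/3 > 1/2. The claim gives
$$|B\setminus F|\ge\frac a{64\pi}\ge\frac{\operatorname{dist}(z,J)}{64\pi}.\qquad∎$$

### 5.4 Planar Voronoi cells

Condition on σ₀ and write R = R₀. The set P of Lemma 9 consists of 0 and its neighbours. Every y counted by X₀ thus belongs to the Poisson process η∖F. By convexity of its cell, y lies on the boundary of an η-free open disc of any prescribed radius up to $R_y$.

**Points with |y| > 4R.** Use a disc of radius |y|/4. It lies in B(y,|y|/2), which is disjoint from F. It contains one of six fixed open sectors with apex y, angle π/3 and radius |y|/4. By the Mecke formula, the mean number of these points is at most
$$\int_{\mathbb R^2}6e^{-\pi|y|^2/96}\,dy<\infty.$$

**Points with |y| ≤ 4R.** If R ≤ 2, their mean number is at most 64π. Suppose R > 2, and tile the plane by squares of diameter 1/R. Keep those squares U that contain a point $z\in\bar B(0,5R)$ for which B(z,R) satisfies the hypotheses of Lemma 9. Choose one such point $z_U$ in each. There are at most CR⁴ such squares.

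A counted point y lies on the boundary of an η-free disc B(z,R). This disc is not contained in F, because F is closed and y ∉ F. So z lies in a kept square U. It follows that $B(z_U,R-1/R)$ is η-free and that
$$R-1/R\le|y-z_U|\le R+1/R.$$
This annulus has area 4π and is disjoint from that inner disc. The mean contribution of U is thus at most
$$4\pi\exp\big(2\pi-|B(z_U,R)\setminus F|\big).$$
By Lemma 9, the total is at most
$$C\sum_U\Big(e^{-cR^2}+\sum_{v\in J}e^{-cR|z_U-v|}\Big)\le C'\Big(R^4e^{-cR^2}+\sum_{j\in\mathbb Z^2}e^{-c'|j|}\Big),$$
which is bounded uniformly in R. This proves Proposition 8 and Theorem 3. ∎

## 6. Proof of Theorem 4

In ℝ³, arbitrarily many Voronoi cells can be pairwise adjacent, as Dewdney and Vranch observed [8]. We use tiny configurations of this kind, each of which can be recognized from any one of its cells.

**Step 1: configurations.** Let γ(t) = (t,t²,t³,0,…,0). For a ≠ b, the polynomial
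$$(t-a)^2(t-b)^2\big((t+a+b)^2+1+2(a^2+ab+b^2)\big)$$
equals t⁶+t⁴ plus terms of degree at most three. It therefore has the form |γ(t)−z|² − r². It is positive except at a and b. So some closed ball meets the curve exactly in γ(a) and γ(b), both on its boundary.

Choose pairwise disjoint nonempty open sets Oₖ of line directions, k ≥ 1. Take k+1 points on a short arc of γ, rotated so that all lines joining them have directions in Oₖ. Let 𝒰ₖ consist of the translates and dilates of all sufficiently small perturbations of this set. There are constants Λₖ ≥ 1 with the following properties.

* **(U1)** Any two points of T ∈ 𝒰ₖ lie on the boundary of a closed ball of radius at most Λₖ diam T that contains no other point of T.
* **(U2)** If j ≠ k, a set in 𝒰ⱼ and a set in 𝒰ₖ share at most one point.

Call all points of T ∈ 𝒰ₖ except its lexicographic minimum *active*. There are k of them.

Consider the pairs (x,T) with T ⊂ η, T ∈ 𝒰ₖ and x active in T. By the Mecke formula and scaling, those with diam T ≤ r have intensity $b_kr^{dk}$, where 0 < bₖ < ∞. Put $s(T)=b_k(\operatorname{diam}T)^{dk}$. The pairs with s(T) in a Borel set I then have intensity |I|.

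**Step 2: the characteristic.** Choose sₖ ↓ 0 such that Λₖ diam T ≤ 1/k whenever T ∈ 𝒰ₖ and s(T) ≤ sₖ. Put
$$m_n=\max(\{1\}\cup\{m:s_m\ge1/n\}),$$
so that mₙ → ∞.

Define h: (0,∞) → {1,2,…} as follows. On (1/(n+1),1/n], let h = k on a proportion pₖ of the interval for each k < mₙ, and let h = mₙ on the rest. On (1,∞), let h = 1. Then
$$t^{-1}|\{s<t:h(s)=k\}|\to p_k\qquad(t\downarrow0).\tag{5}$$

Call T ∈ 𝒰ₖ a *pattern of type k* if h(s(T)) = k. Call a pattern a *t-pattern* if s(T) < t. For k ≥ 2, h(s) = k implies s ≤ sₖ. It follows that
$$\varepsilon=\varepsilon(t):=\sup\{\Lambda_k\operatorname{diam}T:\ k\ge1,\ T\text{ a }t\text{-pattern of type }k\}\to0 .$$

A centred Voronoi cell determines its neighbours, by reflecting 0 in its facets. Let g be the maximum of 1/s(T) over all patterns T in which 0 is active and all other points are neighbours of 0. Put g = 0 if there is no such pattern.

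**Step 3: the Palm law.** Take t = τ/ρ, A = {g > 1/t} and $r=t^{-1/(2d)}$. The pairs (x,T), with T ⊂ η a t-pattern and x active, have total intensity t. Every exceedance belongs to such a pair.

Call a pair *clean* if η∖T has no point within 3ε of x and contains no t-pattern with an active point in $\bar B(x,r)$. By the Mecke formula, the other pairs have intensity at most
$$t\kappa_d\big((3\varepsilon)^d+tr^d\big)=o(t).$$

Let (x,T) be clean and of type k, with t small. By (U1), all points of T are pairwise neighbours, so its k active points are exceedances. Any t-pattern in η that meets T lies within 2ε of x. It is therefore a subset of T, and equals T by (U2). Hence x determines T, and $\Xi(\bar B(x,r))=k$.

So λ ∼ t. By (5), $P^0(\Xi(\bar B(0,r))=k)\to p_k$. The ball $\bar B(0,r)$ is an allowed choice of $Q_\rho$, so (a) holds. ∎

## 7. Proof of Theorem 5

The approximation of small uncovered regions by Poisson polytopes is due to Hall [9]; see also Aldous [1]. We use it to count exceedances.

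Let (uᵢ,tᵢ) be a Poisson process on $S^{d-1}\times(0,\infty)$, with intensity surface measure times Lebesgue measure. Put fᵢ(w) = tᵢ − ⟨uᵢ,w⟩. Then Y₀ = {w : all fᵢ(w) ≥ 0} is the zero cell of a stationary isotropic Poisson hyperplane tessellation with cell intensity $\gamma=2^{-d}\kappa_d\kappa_{d-1}^d$.

Let Y be its typical cell, and let n(·) count facets. By [12, §§10.3–10.4],
$$E\,n(Y)=2d,\qquad E\frac{\mathbf 1\{n(Y_0)=k\}}{|Y_0|}=\gamma P(n(Y)=k).\tag{6}$$
We also use [5, Theorem 1]. After simplifying the constant, it states that
$$\lambda\sim\frac{2(\pi\kappa_{d-1})^{d-1}}{(d-1)!}\,v^{d(d-1)}e^{-\kappa_dv^d}=2d\gamma\,a^de^{-\kappa_dv^d},\qquad a:=v^{d-1}.\tag{7}$$
By (7) and the choice of K, we have 8v < ℓ ≤ Cv for large v.

Let V = {z : dist(z,η) > v}. A nucleus is an exceedance exactly when its cell meets V. For z ∈ V, put $D_z=V\cap B(z,10\ell)$. Say that z has *type k* if $D_z\subset B(z,1)$ and exactly k cells meet $D_z$.

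**Step 1: localization.** Condition on 0 ∈ V, an event of probability $e^{-\kappa_dv^d}$. If a cube of side 1/a containing z meets V, then $B(z,v-\sqrt d/a)$ is η-free. This has conditional probability at most $Ce^{-ca\min(|z|,v)}$. Summing over a grid gives, for fixed T,
$$P\big(D_0\not\subset B(0,T/a)\mid0\in V\big)\le Ce^{-cT}+o(1).\tag{8}$$

**Step 2: the local limit.** Realize the conditioned process as $x_i=(v^d+dt_i)^{1/d}u_i$. The functions
$$f_i^v(w)=a\,(|x_i-w/a|-v)$$
converge locally uniformly to fᵢ. For v ≥ 1 they are at least $(1+dt_i)^{1/d}-1-|w|$. So only finitely many indices matter on B(0,T), uniformly in v.

Suppose Y₀ ⊂ B(0,T). Then aᵈ|V∩B(0,T/a)| → |Y₀|. The cell of xᵢ meets V∩B(0,T/a) exactly when
$$0<f_i^v(w)=\min_jf_j^v(w)\quad\text{for some }w\in B(0,T).\tag{9}$$

If fᵢ defines a facet of Y₀, there is a point w near that facet with 0 < fᵢ(w) < fⱼ(w) for all j ≠ i. So (9) holds for large v.

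Conversely, suppose (9) holds along a sequence v → ∞. A limit point w satisfies 0 ≤ fᵢ(w) = minⱼfⱼ(w). Each fⱼ is 1-Lipschitz, so w + fᵢ(w)uᵢ lies in Y₀∩{fᵢ = 0}. By general position, fᵢ almost surely defines a facet.

Letting T → ∞ in (8), we conclude that aᵈ|D₀| → |Y₀| in probability, and that 0 has type n(Y₀) with probability tending to one.

**Step 3: passage to P⁰.** Let z have type k, and let the cell of x meet $D_z$ at w. The part of the segment [w,x] farther than v from x lies in V. Being connected, it stays in B(z,1). Hence |x−z| ≤ v+1.

Every exceedance has a point of V in its own cell within distance v+1. It follows that $\Xi\cap\bar B(x,\ell)$ consists exactly of the k nuclei whose cells meet $D_z$.

Let each z of type k send mass $dz/|D_z|$ to each of these k nuclei. All points sending mass to a given nucleus are within 2v+2 of each other, so they have the same set $D_z$ and lie in it. Each nucleus therefore receives mass at most one. Comparing intensities,
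$$\lambda P^0(N=k)\ge k\,e^{-\kappa_dv^d}\,E\Big[\frac{\mathbf 1\{0\text{ has type }k\}}{|D_0|}\,\Big|\,0\in V\Big].$$
Fatou's lemma, (6) and (7) give
$$\liminf_{v\to\infty}P^0(N=k)\ge\frac{k\,P(n(Y)=k)}{2d}.$$
The right-hand sides sum to one, so they are the limits. Theorem 2 now gives πₖ = P(n(Y)=k). ∎
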